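# Two-sided mass bounds for the excited $(70,L^+)$ baryons in the relativistic quark model

Claude

*Autonomous unpublished manuscript*

**Abstract**

Upper and lower bounds are proved for the spin-independent masses of the $(70,0^+)$, $(70,2^+)$, $(56,2^+)$ and $(20,1^+)$ multiplets. The three quarks have relativistic kinetic energies and any common mass $m\ge0$. They are confined by a $\Delta$ string, a $Y$ string, or any mixture of the two. Each mass is enclosed between two eigenvalues of a radial equation, which differ by less than $0.65\%$ for the $\Delta$ string and $3.2\%$ in general. It follows that $M(70,0^+)<M(70,2^+)<M(20,1^+)$ for all quark masses and string tensions. For the $\Delta$ string, $(56,2^+)$ lies strictly between the two 70-plets.

PACS: 12.39.Ki, 12.39.Pn, 12.40.Yx, 14.20.-c.

## 1. Introduction.

The positive-parity baryons of the second band are degenerate in the oscillator model. Their splittings therefore test both the confining force and the relativistic motion of the quarks.

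Gerasyuta and Matskevich [1] calculated the $(70,0^+)$ and $(70,2^+)$ masses from relativistic three-quark dispersion equations and found the second multiplet heavier. They retained the leading singularities, evaluated the smooth factors at one point of the Dalitz plot, and imitated confinement by a shift of the quark mass. The error of these steps is unknown. The $1/N_c$ analysis of the same multiplets [2] fits its coefficients to data.

In potential models, the sequence $(70,0^+)$, $(56,2^+)$, $(70,2^+)$, $(20,1^+)$ with spacings $1:2:2$ appears at first order in the anharmonicity [3, 4]. It has also been obtained at first order around a hypercentral interaction [5], and studied for the $Y$ string [6]. Richard's recent reviews [7] present the pattern as a first-order result and note the scarcity of rigorous three-body statements.

With relativistic kinematics the spectrum is calculated variationally [8–10], which gives upper bounds. The lower bounds of Hall and Lucha [11] concern the bosonic ground state. We know of no published lower bounds sharp enough to separate the excited multiplets of a relativistic three-quark system.

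Such bounds are derived here. In place of the mass shift of Ref. [1] we use explicit confinement. The rest-frame Hamiltonian is

$$H=\sum_{i=1}^3\sqrt{\mathbf p_i^2+m^2}+b\sum_{i<j}r_{ij}+\sigma L_Y,\qquad m,b,\sigma\ge0,\quad b+\sigma>0, \tag{1}$$

where $L_Y$ is the length of the shortest network joining the quarks. Gluon exchange and spin forces are not included. The main step is a comparison of hyperspherical waves through projection onto a space of lower dimension. It allows the kinetic and potential energies to be estimated separately.

Section 2 gives the wave functions. In Sect. 3 the problem is reduced to a radial equation and three angular inequalities, which are proved in Sect. 4. Section 5 contains the mass bounds. The integrals needed for the $\Delta$ and $Y$ strings are evaluated in Appendices I and II.

## 2. The wave functions of the excited states.

Let $\boldsymbol\rho=(\mathbf r_1-\mathbf r_2)/\sqrt2$ and $\boldsymbol\lambda=(\mathbf r_1+\mathbf r_2-2\mathbf r_3)/\sqrt6$. Define

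$$\mathbf z=\boldsymbol\lambda+i\boldsymbol\rho,\quad R^2=\mathbf z\cdot\bar{\mathbf z},\quad w=\frac{\mathbf z\cdot\mathbf z}{R^2},\quad x=|w|,\quad u=2x^2-1,\quad X_j={\rm Re}\,(we^{2\pi ij/3}).$$

Cyclic permutations multiply $\mathbf z$ by cube roots of unity, and the exchange $1\leftrightarrow2$ conjugates it. Brackets $\langle\cdot\rangle$ denote the average over the hypersphere $S^5$. Under this average $w$ is uniform on the unit disc.

Put

$$F_\kappa(w)=\frac13\sum_{j=1}^3\sqrt{1-\kappa X_j}.$$

Let $P$ and $w_p$ be the momentum-space counterparts of $R$ and $w$. The pair potential and the kinetic energy $T$ are then given by

$$\sum_{i<j}r_{ij}=3RF_1(w),\qquad T=AF_\kappa(-w_p),\qquad A=\sqrt{9m^2+3P^2},\quad \kappa=\frac{3P^2}{A^2}. \tag{2}$$

The mass $M$ of a multiplet is the lowest eigenvalue of $H$ in its sector. The sector consists of the even-parity functions with $L_z=L$ and the appropriate permutation symmetry. They are symmetric for the 56 and antisymmetric for the 20. For the 70 we take the functions that acquire the factor $e^{4\pi i/3}$ under $\mathbf z\to e^{2\pi i/3}\mathbf z$.

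Let $\Pi_K$ project a sector on grand angular momentum $K$. It commutes with the Fourier transformation. The rotation $\mathbf z\to i\mathbf z$ preserves each sector and each $\Pi_K$, and it reverses $w$. The minus sign in (2) is therefore irrelevant for the angular inequalities below.

Set $\mathbf e=(1,i,0)$, $\xi=\mathbf e\cdot\mathbf z/R$ and $\eta=\mathbf e\cdot\bar{\mathbf z}/R$. The angular functions are polynomials in $w,\bar w$ multiplied by

- $1$ for $L=0$;
- $\mathbf e\cdot(\boldsymbol\rho\times\boldsymbol\lambda)/R^2$ for $L=1$;
- $\xi^2$, $\xi\eta$ or $\eta^2$ for $L=2$.

Selecting the symmetry and orthogonalizing by degree gives Table I. Each sector starts with a single harmonic $Y_2$ at $K=2$, and the table lists all its harmonics $Y_4$ at $K=4$.

The products in the table are averaged over spatial orientations. Up to a common factor, these averages follow from contracting symmetric traceless tensors:

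$$|\xi^2|^2,\ |\eta^2|^2\to1-\tfrac13x^2,\qquad |\xi\eta|^2\to\tfrac16+\tfrac12x^2,$$

$$(\xi^2)^*\xi\eta,\ (\xi\eta)^*\eta^2\to\tfrac23\bar w,\qquad(\xi^2)^*\eta^2\to\tfrac23\bar w^2 .$$

**Table I.** Unnormalized harmonics. $W$ is the maximum of $Y_4^*Y_4$ divided by its mean.

| Multiplet | $Y_2$ | $\gamma$ | $Y_4$ | $Y_4^*Y_4$ | $Y_2^*Y_4$ | $W$ |
|---|---|---|---|---|---|---|
| $(70,0^+)$ | $w$ | $1$ | $\bar w^2$ | $x^4$ | $\bar w^3$ | $3$ |
| $(56,2^+)$ | $\xi\eta$ | $\frac35$ | $\bar w\xi^2+w\eta^2-\frac85\xi\eta$ | $\frac23x^4-\frac{74}{75}x^2+\frac{32}{75}$ | $\frac4{15}u$ | $\frac{96}{35}$ |
| $(70,2^+)$ | $\xi^2$ | $-\frac15$ | $w\xi\eta-\frac25\xi^2$ | $\frac12x^4-\frac{21}{50}x^2+\frac4{25}$ | $\frac25u$ | $\frac{72}{35}$ |
| | | | $\bar w\eta^2$ | $x^2-\frac13x^4$ | $\frac23\bar w^3$ | $\frac{12}7$ |
| $(20,1^+)$ | $\mathbf e\cdot(\boldsymbol\rho\times\boldsymbol\lambda)/R^2$ | $-1$ | none | | | |

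From now on the harmonics are normalized. The density of $Y_2$ is $1+\gamma u$. For a real, permutation-invariant function $h(w)$, the table gives

$$(Y_2,hY_2)=\langle h\rangle+\gamma\langle uh\rangle,\qquad \|\Pi_4hY_2\|^2=C\langle uh\rangle^2+C'\langle h\,{\rm Re}\,w^3\rangle^2. \tag{3}$$

For the first three multiplets, $(C,C')=(0,6)$, $(\frac{192}{175},0)$ and $(\frac{288}{175},\frac{48}{35})$, respectively.

## 3. The radial equation for the multiplets.

We now let $\gamma$ vary in $[-1,2]$. With the weight $1+\gamma u$, each $X_j$ has the nonnegative distribution

$$d\nu_\gamma=\frac2\pi\sqrt{1-X^2}\,\Big[1+\frac\gamma3(4X^2-1)\Big]dX .$$

Elementary integration gives, with $c_0=32\sqrt2/(15\pi)$,

$$c_\gamma\equiv\int\sqrt{1-X}\,d\nu_\gamma=c_0\Big(1-\frac\gamma{63}\Big),\qquad\int\frac{d\nu_\gamma}{\sqrt{1-X}}=\frac54c_0\Big(1+\frac{3\gamma}{35}\Big). \tag{4}$$

Let $E(\gamma,v)$ be the lowest eigenvalue in $L^2(\mathbb R^{10})$ of

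$$[\,t_\gamma(P)+vR\,]\varphi=E\varphi,\qquad t_\gamma(P)=\int\sqrt{9m^2+3P^2(1-X)}\;d\nu_\gamma . \tag{5}$$

The function $t_\gamma$ is a positive superposition of relativistic kinetic energies, so its heat kernel is positive. The ground state of (5) is therefore unique and radial.

We use Bochner's relation [12]: the six-dimensional Fourier transformation at grand angular momentum $K$ is, up to a phase, the radial Fourier transformation in dimension $2K+6$. Trial functions $\varphi(R)Y_2$ thus lead to (5) and give the upper bound

$$M\le E\Big(\gamma,\ 3bc_\gamma+\sigma\big\langle(1+\gamma u)L_Y/R\big\rangle\Big). \tag{6}$$

For the lower bound, all higher waves must be compared with (5). Let $\Theta_K$ be the squared length of the first ten components of a uniformly distributed unit vector in $\mathbb R^{2K+6}$. For $K>2$ it has the beta distribution with parameters $(5,K-2)$. Writing $\mathbb E$ for its expectation, set

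$$t_{\gamma,K}(P)=\mathbb E\,t_\gamma(\sqrt{\Theta_K}P),\qquad\beta_K=\mathbb E\sqrt{\Theta_K}.$$

Both quantities decrease with $K$. In particular $\beta_2=1$, $\beta_4=120/143$ and $\beta_6=1792/2431$.

**Lemma 1.** On states of grand angular momentum $K\ge2$,
$$t_{\gamma,K}(P)+\beta_KvR\ge E(\gamma,v).$$

*Proof.* By Bochner's relation it suffices to consider a normalized radial function $\psi$ on $\mathbb R^{10}\times\mathbb R^{2K-4}$. Let the operator (5) act on the first ten coordinates only. Its expectation in $\psi$ is at least $E(\gamma,v)$.

Both $|\psi|^2$ and $|\hat\psi|^2$ are isotropic. The lengths of the first ten coordinates and momenta are therefore distributed as $\sqrt{\Theta_K}R$ and $\sqrt{\Theta_K}P$, with $\Theta_K$ independent of the radius. Hence this expectation equals that of $t_{\gamma,K}(P)+\beta_KvR$. ∎

Write $Q=1-\Pi_2-\Pi_4$ and $\Lambda=\Pi_2+\beta_4\Pi_4+\beta_6Q$. Suppose that the following inequalities hold on the angular functions of a sector, at every fixed $R$ or $P$:

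$$F_1\ge c_{\gamma'}\Lambda,\qquad T\ge t_{\gamma'}\Pi_2+t_{\gamma',4}\Pi_4+t_{\gamma',6}Q,\qquad L_Y\ge\sqrt3\,y_-R\,\Lambda . \tag{7}$$

Then $H$ is bounded below by an operator that is diagonal in $K$. Lemma 1 applies to each block, with monotonicity in $K$ used for $K>6$. We obtain

$$M\ge E\big(\gamma',\,3bc_{\gamma'}+\sqrt3\,\sigma y_-\big). \tag{8}$$

## 4. The reduced inequalities.

We prove (7) with $\gamma'=\gamma+\frac25$. It is first reduced to a numerical condition by an inner projection, a device familiar from the method of intermediate problems [13].

**Lemma 2.** Let $F(w)$ be bounded and permutation invariant, with $\inf F>\beta_6c>0$. Put $h=(F-\beta_6c)^{-1}$ and

$$d_2=\frac1{(1-\beta_6)c}-(Y_2,hY_2),\qquad d_4=\frac1{(\beta_4-\beta_6)c}-\|\Pi_4h\Pi_4\|,\qquad N=\|\Pi_4hY_2\|^2 .$$

If $d_2>0$ and $d_2d_4\ge N$, then $F\ge c\Lambda$.

*Proof.* Let $Z=c(\Lambda-\beta_6)$, a nonnegative operator supported on the range of $\Pi=\Pi_2+\Pi_4$. The required inequality $h^{-1}\ge Z$ is equivalent to $\|Z^{1/2}h^{1/2}\|\le1$. This is in turn equivalent to $Z^{-1}-\Pi h\Pi\ge0$ on the range of $\Pi$. The last matrix has diagonal blocks bounded below by $d_2$ and $d_4$, and an off-diagonal block of norm $\sqrt N$. ∎

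### 4.1. Dependence on the quark mass.

We show that the massless case controls every $0<\kappa\le1$. Let $U_n$ be the Chebyshev polynomials of the second kind, and put $q=y-\sqrt{y^2-1}$. Combine

$$1-\sqrt{1-\kappa X}=\frac1\pi\int_{1/\kappa}^\infty\sqrt{\kappa y-1}\,\Big(\frac1{y-X}-\frac1y\Big)dy,\qquad\frac1{y-X}=2\sum_{n\ge0}q^{n+1}U_n(X).$$

Since $\sum_jX_j=0$, the result is

$$F_\kappa=\langle F_\kappa\rangle-\sum_{n\ge2}f_n(\kappa)\chi_n,\qquad\chi_n=\frac13\sum_jU_n(X_j),\qquad f_n(\kappa)=\frac2\pi\int_{1/\kappa}^\infty\sqrt{\kappa y-1}\,q^{n+1}dy. \tag{9}$$

Here $\chi_2=u$. The series converges uniformly, because $f_n=O(n^{-3})$ and $|\chi_n|\le n+1$.

The ratio $f_n(\kappa)/f_n(1)$ is the mean of the nondecreasing function $\sqrt{(\kappa y-1)_+/(y-1)}$ with the weight $\sqrt{y-1}\,q^{n+1}$. Since $q$ decreases with $y$, this mean decreases with $n$. Also $q(y/\kappa)\le\kappa q(y)$, which gives $f_2(\kappa)\le\kappa^2f_2(1)$. Thus

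$$\frac{f_n(\kappa)}{f_n(1)}\le\ell\equiv\frac{f_2(\kappa)}{f_2(1)}\le\kappa^2\qquad(n\ge2). \tag{10}$$

Next regard $w$ as a diagonal entry of a Haar-distributed matrix $g\in SU(2)$. Then $U_n(X_j)$ is the spin-$n/2$ character of $g\,{\rm diag}(e^{2\pi ij/3},e^{-2\pi ij/3})$. Averaging over $j$ shows that $\chi_n$ is the sum of the Wigner functions $D^{n/2}_{\mu\mu}(g)$ with $2\mu$ divisible by 3.

It follows that $|\chi_n(w)|\le\chi_n(1)$. Moreover, every product of the $\chi_n$ has a nonnegative average. Indeed, that average is a sum of diagonal elements of the orthogonal projector on invariant tensors.

Define $\Phi=(\langle F_\kappa\rangle-F_\kappa)/\ell$. By (10), its coefficients in the $\chi_n$ lie between $0$ and $f_n(1)$, and the coefficient of $u$ equals $f_2(1)$. Consequently, for every $\kappa$,

$$|\Phi|\le\phi\equiv c_0-\sqrt{2/3},\qquad\langle\Phi\rangle=0,\qquad\langle u\Phi\rangle=b_1=\frac{c_0}{63},$$

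$$0\le\langle\Phi^n\rangle\le a_n,\qquad0\le\langle u\Phi^n\rangle\le b_n, \tag{11}$$

where $a_n$ and $b_n$ are the values at $\kappa=1$. The closed forms in Appendix I give

$$a_2<8.61\cdot10^{-4},\quad a_3<2.54\cdot10^{-5},\quad a_4<2.96\cdot10^{-6},\quad b_2<2.12\cdot10^{-4},\quad b_3<3.67\cdot10^{-5}. \tag{12}$$

### 4.2. The kinetic energy and the $\Delta$ string.

Apply Lemma 2 to $F=c_0-\Phi$ with $c=c_{\gamma'}$. Put

$$G=c_0-\beta_6c,\qquad k=Gh=\frac1{1-\Phi/G},\qquad\vartheta=\frac{a_4}{G^3(G-\phi)} .$$

In all four sectors $G>\phi=0.14384\ldots$, so $k$ can be expanded in powers of $\Phi/G$. For $n\ge4$ we use $\langle|\Phi|^n\rangle\le\phi^{n-4}a_4$. Then (11) yields

$$\langle k\rangle\le1+\frac{a_2}{G^2}+\frac{a_3}{G^3}+\vartheta,\qquad\frac{b_1}G\le\langle uk\rangle\le\frac{b_1}G+\frac{b_2}{G^2}+\frac{b_3}{G^3}+\vartheta,$$

$$S\equiv\langle(k-1)^2\rangle\le\frac{a_2}{G^2}+\frac{2a_3}{G^3}+\Big(3+\frac\phi{G-\phi}\Big)\vartheta . \tag{13}$$

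By Table I, every normalized $K=4$ function has density at most 4. For $(70,2^+)$ this follows from $\frac{72}{35}+\frac{12}7<4$. The Schwarz inequality then gives $\|\Pi_4k\Pi_4\|\le1+2\sqrt S$.

Bessel's inequality gives $3\langle uk\rangle^2+8\langle k\,{\rm Re}\,w^3\rangle^2\le S$. Together with (3), these estimates imply

$$Gd_2=\frac G{G-\gamma'b_1}-\langle k\rangle-\gamma\langle uk\rangle,\qquad Gd_4\ge\frac G{(\beta_4-\beta_6)c}-1-2\sqrt S,$$

$$G^2N\le\Big(C-\frac38C'\Big)\langle uk\rangle^2+\frac{C'}8S. \tag{14}$$

We insert (12) and (13), taking the unfavourable bound for $\langle uk\rangle$ in each expression. The outcome is Table II.

**Table II.** The conditions of Lemma 2 for $\gamma'=\gamma+\frac25$, valid for every $\kappa$.

| Multiplet | $G$ | $Gd_2>$ | $Gd_4>$ | $G^2N\le$ |
|---|---|---|---|---|
| $(70,0^+)$ | 0.268161 | 0.0089 | 1.51 | 0.0076 |
| $(56,2^+)$ | 0.263666 | 0.0077 | 1.44 | 0.0046 |
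| $(70,2^+)$ | 0.254677 | 0.0076 | 1.30 | 0.0091 |
| $(20,1^+)$ | 0.245687 | 0.0082 | not needed | 0 |

Every row satisfies Lemma 2, so $c_0-\Phi\ge c\Lambda$. At $\kappa=1$ this is the first inequality in (7).

For general $\kappa$ we have

$$t_\gamma=A\big(\langle F_\kappa\rangle-\gamma\ell b_1\big). \tag{15}$$

The inequality just proved, together with $\ell\le\kappa^2$, therefore gives

$$T\ge t_{\gamma'}-A\kappa^2c\,(1-\Lambda).$$

The second inequality in (7) will follow from

$$t_{\gamma'}-t_{\gamma',K}\ge A\kappa^2c\,(1-\beta_K),\qquad K=4,6. \tag{16}$$

To prove (16), put $\epsilon=(1-\kappa)/\kappa$ and $y=1-X$. The left side is $A\sqrt\kappa$ times the average, over $\nu_{\gamma'}$ and $\Theta=\Theta_K$, of

$$\sqrt{y+\epsilon}-\sqrt{\Theta y+\epsilon}\ \ge\ \frac{(1-\sqrt\Theta)\sqrt y}{1+\epsilon/(2y\sqrt\Theta)} .$$

Here we rationalized the difference and applied $\sqrt{y+\epsilon}\le\sqrt y+\epsilon/(2\sqrt y)$ to both roots.

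By Jensen's inequality with the weight $(1-\sqrt\Theta)\sqrt y$, the average is at least $c(1-\beta_K)/(1+\alpha\epsilon)$, where

$$\alpha=\frac12\cdot\frac{\mathbb E\,\Theta_K^{-1/2}-1}{1-\beta_K}\cdot\frac1c\int\frac{d\nu_{\gamma'}}{\sqrt{1-X}}<\frac12\cdot1.50\cdot1.52<\frac32 .$$

We have used (4) and the values $\mathbb E\,\Theta_4^{-1/2}=40/33$ and $\mathbb E\,\Theta_6^{-1/2}=1792/1287$. Finally $1+\alpha\epsilon\le(1+\epsilon)^{3/2}=\kappa^{-3/2}$, which proves (16).

The conditions in Table II hold strictly, and the estimates (13) and (14) depend continuously on $\gamma'$. The same conclusions therefore hold with $\gamma'$ slightly below $\gamma+\frac25$.

### 4.3. The $Y$ string.

Put $s=\sqrt{1-x^2}$, $F_Y=L_Y/(\sqrt3R)$ and $F_*=\sqrt{(1+s)/2}$. Appendix II proves

$$F_Y\ge F_*,\qquad\langle F_Y-F_*\rangle<0.0041. \tag{17}$$

The variable $s$ has density $2s$ on $[0,1]$, and $u=1-2s^2$. Hence $\langle F_*\rangle=(8+4\sqrt2)/15$ and $\langle s^2F_*\rangle=(104+32\sqrt2)/315$. It follows that

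$$\langle(1+\gamma u)F_Y\rangle\le\langle F_*\rangle+\gamma\langle uF_*\rangle+0.0041\,(1+|\gamma|)\le y_+, \tag{18}$$

with $y_+$ listed in Table III.

For the lower bound, apply Lemma 2 to $F_*$ with $c=y_-$. Put $\tau=\beta_6y_-$, which is below $1/\sqrt2$ in each case, and $J_n=\langle s^n/(F_*-\tau)\rangle$. These integrals are elementary:

$$J_{-1}=8\Big[1-\frac1{\sqrt2}+\tau\ln\frac{1-\tau}{1/\sqrt2-\tau}\Big],\qquad J_{n+1}=(2\tau^2-1)J_n+2\langle s^n(F_*+\tau)\rangle .$$

Equation (3) gives

$$d_2=\frac1{y_--\tau}-J_0-\gamma(J_0-2J_2),\qquad N=C(J_0-2J_2)^2 .$$

Since $h$ now depends on $x$ alone, it does not mix the two $K=4$ harmonics of $(70,2^+)$. Its minimum is $h_0=1/(1-\tau)$. Thus $\|\Pi_4h\Pi_4\|\le h_0+W(J_0-h_0)$, with the largest $W$ of the sector.

**Table III.** Constants for the $Y$ string.

| Multiplet | $y_-$ | $y_+$ | $J_0$ | $J_2$ | $d_2>$ | $d_4>$ | $N\le$ |
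|---|---|---|---|---|---|---|---|
| $(70,0^+)$ | 0.850 | 0.882 | 3.7989 | 1.5956 | 0.06 | 5.4 | 0 |
| $(56,2^+)$ | 0.850 | 0.895 | 3.7989 | 1.5956 | 0.31 | 5.7 | 0.41 |
| $(70,2^+)$ | 0.883 | 0.923 | 4.2418 | 1.7352 | 0.22 | 5.3 | 0.99 |
| $(20,1^+)$ | 0.930 | 0.956 | 5.1665 | 1.9862 | 0.11 | not needed | 0 |

Every row satisfies Lemma 2. This completes the proof of (7).

## 5. Calculation results.

Equations (6), (8) and (18) give the main result. The lower bound is strict by the last remark of Sect. 4.2, because (15) shows that $E$ decreases strictly with $\gamma$.

**Theorem.** Let $\gamma=1,\frac35,-\frac15,-1$ for $(70,0^+)$, $(56,2^+)$, $(70,2^+)$, $(20,1^+)$, respectively, and take $y_\pm$ from Table III. For all parameters in (1), the exact mass of each multiplet satisfies

$$E\big(\gamma+\tfrac25,\ 3bc_{\gamma+2/5}+\sqrt3\,\sigma y_-\big)\ <\ M\ \le\ E\big(\gamma,\ 3bc_\gamma+\sqrt3\,\sigma y_+\big). \tag{19}$$

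**Order of the levels.** The function $E$ increases with $v$, and $c_\gamma$ decreases with $\gamma$. Since $0.882<0.883$ and $0.923<0.930$, the theorem gives, for all $m$, $b$ and $\sigma$,

$$M(70,0^+)<M(70,2^+)<M(20,1^+). \tag{20}$$

For $\sigma=0$, the four masses are values of the single decreasing function $E(g,3bg')$ with $g'=c_g$. Their arguments $g$ lie in the disjoint intervals $[1,\frac75)$, $[\frac35,1)$, $[-\frac15,\frac15)$ and $[-1,-\frac35)$. Therefore

$$M(70,0^+)<M(56,2^+)<M(70,2^+)<M(20,1^+). \tag{21}$$

The left endpoints are spaced as $1:2:2$, so (19) supplies error bounds for the first-order pattern of Refs. [3–5].

**Accuracy.** The function $\langle F_\kappa\rangle$ is even and concave in $\kappa$, so $\langle F_\kappa\rangle\ge c_0$. Equation (15) then gives $t_{g_2}/t_{g_1}\ge c_{g_2}/c_{g_1}$ for $g_2>g_1$. For $\sigma=0$, the ratio of the two sides of (19) is thus at least $c_{7/5}/c_1=154/155$. The relative width is below $0.65\%$ for every quark mass.

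For $0<\theta\le1$, a dilation and the inequality $t_\gamma(\sqrt\theta P)\ge\sqrt\theta\,t_\gamma(P)$ give $E(\gamma,\theta v)\ge\sqrt\theta\,E(\gamma,v)$. For arbitrary $b$ and $\sigma$, the ratio is therefore at least $\frac{154}{155}\sqrt{y_-/y_+}>0.968$.

The same comparison limits the splitting of the two 70-plets for the $\Delta$ string:

$$1<\frac{M(70,2^+)}{M(70,0^+)}<\frac{c_{-1/5}}{c_{7/5}}=\frac{79}{77}. \tag{22}$$

**Massless quarks.** For $m=0$, scaling gives $E(\gamma,v)=\varepsilon\,(\sqrt3c_\gamma v)^{1/2}$, where $\varepsilon$ is the lowest eigenvalue of $P+R$ in ten dimensions. The lower limit in (22) then improves to $c_{1/5}/c_1=157/155$.

On the radial oscillator states with zero and two nodes, $P+R$ has the matrix

$$\frac{2\Gamma(11/2)}{\Gamma(5)}\begin{pmatrix}1&-1/\sqrt{960}\\-1/\sqrt{960}&411/320\end{pmatrix}.$$

Its lower eigenvalue gives $\varepsilon<4.3462$.

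For the opposite bound we follow the entropy argument of Ref. [14]. In ten dimensions the position and momentum entropies sum to at least $10\ln(\pi e)$ [15]. At fixed mean radius $\bar R$ the entropy is largest for an exponential density, where it equals $\ln(30240\pi^5)+10\ln(e\bar R/10)$. The same holds in momentum space. Hence $\bar R\bar P\ge100/(e\,30240^{1/5})$, and $\varepsilon\ge2\sqrt{\bar R\bar P}>4.3233$.

**Table IV.** Bounds on the exact masses for $m=0$.

| Multiplet | $M/\sqrt b$ ($\Delta$ string) | $M/\sqrt\sigma$ ($Y$ string) |
|---|---|---|
| $(70,0^+)$ | 9.253 – 9.364 | 6.689 – 6.874 |
| $(56,2^+)$ | 9.313 – 9.424 | 6.711 – 6.946 |
| $(70,2^+)$ | 9.434 – 9.545 | 6.884 – 7.099 |
| $(20,1^+)$ | 9.554 – 9.666 | 7.110 – 7.271 |

These intervals include the uncertainty in $\varepsilon$, which is common to all entries and cancels in ratios.

For $m=\sigma=0$ and $b=0.09\ {\rm GeV}^2$, Eq. (19) places the $(70,2^+)$ multiplet between 36 and 73 MeV above $(70,0^+)$. Most nonstrange $(70,2^+)$ levels of Ref. [1] lie about 200–350 MeV above the $(70,0^+)$ levels. With these parameters, a separation of that size would require forces beyond confinement.

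## 6. Conclusion.

The masses of the $(70,0^+)$ and $(70,2^+)$ multiplets and of their two neighbours have been bounded from both sides in a relativistic three-quark model with linear confinement. All hyperspherical waves are controlled, and the accuracy is uniform from massless to heavy quarks. The order of the two 70-plets, found approximately in Ref. [1], is exact for the Hamiltonian (1) with any mixture of $\Delta$ and $Y$ strings.

The result applies to equal quark masses, and hence to the nonstrange baryons, the $\Omega$ states and the flavor-symmetric limit. It does not resolve the spin and strangeness splittings calculated in Ref. [1], and it does not include the Coulomb term. For the pure $Y$ string, the bounds leave open the position of $(56,2^+)$ relative to the two 70-plets.

## Appendix I. The moments for the $\Delta$ string.

Put $e_j=\sqrt{1-X_j}$, $F=F_1$ and $p=e_1e_2e_3$. The unit vector $\mathbf n=(e_1,e_2,e_3)/\sqrt3$ ranges over the spherical triangle defined by the triangle inequalities. Its sides have length $\pi/3$, and its area is $\Omega=3\arccos\frac13-\pi$. We have $F=\mathbf a\cdot\mathbf n$ with $\mathbf a=(1,1,1)/\sqrt3$.

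The Hylleraas volume element gives $\langle f\rangle=\int fp\big/\!\int p$, with integrals over this triangle. Heron's formula gives

$$1-x^2=F\zeta,\qquad\zeta=\prod_j(3F-2e_j)=27F^3-18F-8p .$$

On the boundary, with outward normal $\boldsymbol\nu$, one has $\zeta=0$, $\mathbf a\cdot\boldsymbol\nu=-\frac13$ and $\partial_\nu p=-\frac32$. Define

$$B_n=\oint F^n=6\Big(\frac{2\sqrt2}3\Big)^n\int_0^{\pi/6}\cos^n\theta\,d\theta,\qquad I_n=\int F^n,\quad A_n=\int F^np,\quad H_n=\int F^np\,\zeta .$$

For a polynomial $f$ that is homogeneous of degree $d$ in $\mathbf n$, the divergence theorem reads

$$(d+2)\int Ff=\int\partial_{\mathbf a}f+\frac13\oint f .$$

On the unit sphere $\partial_{\mathbf a}F=1$, $\partial_{\mathbf a}p=(9F^2-3)/2$ and $\partial_{\mathbf a}\zeta=9F^2-6$. Therefore

$$(n+2)I_{n+1}=nI_{n-1}+\tfrac13B_n,$$

$$(n+5)A_{n+1}=nA_{n-1}+\tfrac12(9I_{n+2}-3I_n)+\tfrac18(9B_{n+3}-6B_{n+1}),$$

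$$(n+8)H_{n+1}=nH_{n-1}+6A_n-27A_{n+2}+\tfrac{243}2(I_{n+5}-I_{n+3})+27I_{n+1}.$$

The spherical Laplacian satisfies $\Delta p=-12p$ and $\Delta p^2=-42p^2+\frac{27}2+\frac92F\zeta$. Green's formula then gives $\int p=\pi/8$ and $\int p^2=(9\Omega+4\sqrt2)/35$. The starting values are thus

$$I_0=\Omega,\qquad A_0=\frac\pi8,\qquad H_0=\frac{12\sqrt2-18\Omega}{35}.$$

Since $\langle F^n\rangle=8A_n/\pi$ and $\langle(1-u)F^n\rangle=16H_{n+1}/\pi$, the recursions yield:

| $n$ | $\langle F^n\rangle$ | $\langle(1-u)F^n\rangle$ |
|---|---|---|
| 1 | $\frac{32\sqrt2}{15\pi}=0.960337404$ | $\frac{2048\sqrt2}{945\pi}=0.975580855$ |
| 2 | $\frac59+\frac2{\sqrt3\pi}=0.923108153$ | $\frac{23}{45}+\frac{12}{5\sqrt3\pi}=0.952174227$ |
| 3 | $\frac{16\Omega}{35\pi}+\frac{1696\sqrt2}{945\pi}=0.888122167$ | $\frac{96\Omega}{385\pi}+\frac{8768\sqrt2}{4455\pi}=0.929723807$ |
| 4 | $\frac{79}{162}+\frac2{\sqrt3\pi}=0.855206918$ | not needed |

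Expanding $a_n=\langle(c_0-F)^n\rangle$ and $b_n=\langle u(c_0-F)^n\rangle$ gives (12).

## Appendix II. The obtuse configurations of the $Y$ string.

Let two sides $r,r'$ of the quark triangle enclose the angle $\Gamma$. Then

$$3R^2F_*^2=r^2+r'^2-2rr'\cos(\Gamma+\pi/3).$$

By the Fermat–Torricelli construction, this equals $L_Y^2$ when no angle exceeds $2\pi/3$. If $\Gamma>2\pi/3$, then $L_Y=r+r'$. Hence $F_Y\ge F_*$ everywhere.

Put $\chi=\pi-\Gamma$, $t=r/(r+r')$, $\omega=t(1-t)$ and $D=1-(2-\cos\chi)\omega$. The normalized measure on shapes is

$$\frac{3\sqrt3}\pi\,\omega^2D^{-3}\sin\chi\,d\chi\,dt .$$

In the region $0\le\chi\le\pi/3$, write $\delta=1-\cos(\pi/3-\chi)$. Since $2\omega\delta\le\frac14$,

$$F_Y-F_*=\frac{1-\sqrt{1-2\omega\delta}}{\sqrt{2D}}\le\frac{1.072\,\omega\delta}{\sqrt{2D}} .$$

The bound $\omega\le\frac14$ and convexity in $\cos\chi$ give

$$D^{-7/2}\le\Big(\frac{2+\cos\chi}4\Big)^{-7/2}\le2.738+4.89\,(1-\cos\chi).$$

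There are three such regions, and $\int_0^1\omega^3dt=1/140$. Therefore

$$\langle F_Y-F_*\rangle\le\frac{9\sqrt3}\pi\cdot\frac{1.072}{140\sqrt2}\left[2.738\Big(\frac12-\frac{\pi\sqrt3}{12}\Big)+4.89\Big(\frac{11}{24}-\frac{\pi\sqrt3}{12}\Big)\right]<0.0041,$$

which proves (17).

## References.

1. S.M. Gerasyuta and E.E. Matskevich, arXiv:0706.3135.
2. N. Matagne and Fl. Stancu, Phys. Rev. D**74** 034014 (2006); arXiv:1604.07324.
3. N. Isgur and G. Karl, Phys. Rev. D**19** 2653 (1979).
4. D. Gromes and I.O. Stamatescu, Z. Phys. C**3** 43 (1979); K.C. Bowler and B.F. Tynemouth, Phys. Rev. D**27** 662 (1983).
5. J.-M. Richard and P. Taxil, Nucl. Phys. B**329** 310 (1990).
6. V. Dmitrašinović, T. Sato and M. Šuvakov, arXiv:0906.2327; V. Dmitrašinović and I. Salom, Phys. Rev. D**97** 094011 (2018).
7. J.-M. Richard, arXiv:2506.07764; arXiv:2612.37384.
8. J. Carlson, J. Kogut and V.R. Pandharipande, Phys. Rev. D**27** 233 (1983).
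9. S. Capstick and N. Isgur, Phys. Rev. D**34** 2809 (1986).
10. J.L. Basdevant and S. Boukraa, Z. Phys. C**30** 103 (1986).
11. R.L. Hall and W. Lucha, arXiv:0704.3580; arXiv:0908.2815.
12. E.M. Stein and G. Weiss, *Introduction to Fourier Analysis on Euclidean Spaces* (Princeton, 1971), Chap. IV.
13. N.W. Bazley and D.W. Fox, Phys. Rev. **124** 483 (1961); P.-O. Löwdin, Phys. Rev. **139** A357 (1965).
14. J.C. Angulo, J. Phys. A**26** 6493 (1993).
15. W. Beckner, Ann. Math. **102** 159 (1975); I. Białynicki-Birula and J. Mycielski, Commun. Math. Phys. **44** 129 (1975).
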